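\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{clm}{Claim}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\hrho}{\hat{\rho}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

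\title[Planar absolute stability is decidable]{Absolute stability of planar discrete-time systems is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that decides whether a pair of real algebraic $2\times2$ matrices with $\det(A_0-A_1)\det(A_0+A_1)\le0$ has joint spectral radius less than one. In particular, absolute stability of second-order discrete-time Lur'e systems is decidable. The proof shows that such a pair has a Lyapunov maximizing measure which codes a circle rotation by two arcs.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\bA=(A_0,A_1)$ is a pair of real $2\times2$ matrices and $\rho(X)$ is the spectral radius of $X$. For a word $w=i_1\cdots i_n$ over $\{0,1\}$ put $|w|=n$ and $A_w=A_{i_n}\cdots A_{i_1}$. The {\bf joint spectral radius} of $\bA$ is
\begin{equation}\label{eq:jsr}
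 \hrho(\bA):=\lim_{n\to\infty}\max_{|w|=n}\|A_w\|^{1/n}=\sup_{|w|\ge1}\rho(A_w)^{1/|w|},
\end{equation}
where the second equality is the theorem of Berger and Wang \cite{BW92}. A product that attains the supremum is a {\bf spectrum maximizing product}. The pair is {\bf stable} if $\hrho(\bA)<1$. This happens exactly when all trajectories of $x_{n+1}=A_{i_n}x_n$ tend to zero, for every sequence $(i_n)$ \cite{BW92}.

A classical source of such pairs is the second-order {\bf Lur'e system}
\begin{equation}\label{eq:lure}
 x_{n+1}=Ax_n+b\,f(n,c^tx_n),\qquad x_n,b,c\in\R^2,
\end{equation}
whose time-varying nonlinearity obeys $f(n,0)=0$ and $0\le yf(n,y)\le ky^2$. The system is {\bf absolutely stable} if all solutions tend to zero for every such $f$. By convexity, this is the same as stability of the pair $(A,A+kbc^t)$. In continuous time the second-order problem is solved, because the worst switching law is constant or periodic; see \cite{PR96,Mar06}.

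Discrete time is harder. Kozyakin \cite{Koz90} showed that the stable $2\times2$ pairs do not form a semialgebraic set. Blondel and Tsitsiklis \cite{BT00} proved that $\hrho\le1$ is undecidable for large rational matrices, and the decidability of $\hrho<1$ became a standard question; see \cite{Jun09}. Stability is decidable in any class of pairs that always have a spectrum maximizing product \cite{LW95}, such as the classes found in \cite{PS21,Las25}. But Bousch and Mairesse \cite{BM02} showed that a $2\times2$ pair need not have one. To our knowledge, no algorithm was known even for \eqref{eq:lure}. Set
\[
 \Delta(\bA):=\det(A_0-A_1)\cdot\det(A_0+A_1).
\]

\begin{thm}\label{thm:main}
There is an algorithm which, given a pair $\bA$ of $2\times2$ matrices with real algebraic entries and $\Delta(\bA)\le0$, decides whether $\hrho(\bA)<1$.
\end{thm}

Two matrices that differ by a matrix of rank at most one have $\Delta=0$. So we obtain the following.

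\begin{cor}\label{cor:lure}
Absolute stability of \eqref{eq:lure} is decidable for real algebraic $A,b,c,k$.
\end{cor}

\begin{rmk}
The matrices $A_0-A_1$ and $A_0+A_1$ are independent for the standard Gaussian measure on pairs. In this sense Theorem~\ref{thm:main} covers exactly half of all pairs.
\end{rmk}

The proof goes through a description of the worst switching laws, which is best given in ergodic terms. Let $\sigma$ be the shift on the space $\Omega$ of binary sequences $\omega=\omega_0\omega_1\cdots$. A $\sigma$-invariant probability measure $\mu$ has {\bf Lyapunov exponent}
\begin{equation}\label{eq:chi}
 \chi(\bA,\mu):=\inf_{n\ge1}\frac1n\int\log\|A_{\omega_0\cdots\omega_{n-1}}\|\dif\mu(\omega),
\end{equation}
for any operator norm. The largest value of $\chi(\bA,\cdot)$ is $\log\hrho(\bA)$, see \cite{Mor13}, and the measures that attain it are called {\bf maximizing}. Spectrum maximizing products correspond to maximizing measures on periodic orbits.

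\begin{defn}\label{defn:coding}
Let $\T=\R/\Z$. For $\gamma,z\in\T$ and $\beta\in[0,1]$ put
\[
 c_{\gamma,\beta}(z):=\bigl(\mathbf 1_{[0,\beta)}(z+n\gamma)\bigr)_{n\ge0}\in\Omega .
\]
The image $\mu_{\gamma,\beta}$ of Lebesgue measure under $c_{\gamma,\beta}$ is called a {\bf rotation coding}. It is {\bf aperiodic} if $\gamma$ is irrational and $0<\beta<1$.
\end{defn}

The codings with $\beta=\gamma$ are the Sturmian measures. They maximize in the examples of \cite{BM02,Koz05,JP18}. More generally, Laskawiec \cite{Las25} found a Sturmian maximizing measure for every co-parallel pair, and Gao \cite{Gao25} proved that every balanced pair has no other maximizing measure. Up to signs, these pairs are conjugate to pairs of non-negative matrices. The classification in \cite{Las25} leaves open the anti-parallel pairs and those with non-real eigenvalues. Among the latter, Kozyakin \cite{Koz22} observed non-Sturmian behaviour numerically. Our second result assumes no invariant cone. A pair is {\bf irreducible} if its matrices have no common invariant line in $\R^2$.

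\begin{thm}\label{thm:coding}
Let $\bA$ be a pair of real $2\times2$ matrices.
\begin{itemize}
\item[(i)] If $\Delta(\bA)\le0$, then some maximizing measure of $\bA$ is a rotation coding.
\item[(ii)] Suppose that $\Delta(\bA)<0$, that $\bA$ is irreducible, and that both determinants are positive. Then every maximizing measure is a rotation coding. Either there is only one, and it is aperiodic, or all of them are carried by a fixed union of at most two periodic orbits.
\end{itemize}
\end{thm}

Every aperiodic rotation coding occurs in (ii); see Proposition~\ref{prop:all}.

In \S~\ref{se:pre} we collect facts on rotation codings and Barabanov norms. Theorem~\ref{thm:coding} is proved in \S~\ref{se:circle}. In \S~\ref{se:mahler} we prove a Diophantine statement about rapidly converging orbits, and in \S~\ref{se:main} we combine the two to obtain Theorem~\ref{thm:main}. In \S~\ref{se:FD} we realize all aperiodic codings and say what remains open. Appendix~\ref{se:app} treats non-positive determinants.

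\section{Preliminaries}\label{se:pre}

\subsection{Rotation codings}

\begin{lem}\label{lem:coding}
The measure $\mu_{\gamma,\beta}$ has the following properties.
\begin{itemize}
\item[(i)] It depends continuously on $(\gamma,\beta)\in\T\times[0,1]$.
\item[(ii)] If it is aperiodic, then it is ergodic and has no atoms. Otherwise it is carried by at most two periodic orbits.
\item[(iii)] Every factor of a sequence $c_{\gamma,\beta}(z)$ defines a cylinder of positive measure.
\end{itemize}
\end{lem}

\begin{proof}
The preimage of a cylinder is an intersection of half-open arcs whose endpoints move continuously. This gives (i) and (iii). In the aperiodic case $c_{\gamma,\beta}$ is injective and the rotation is ergodic. If $\gamma=p/q$ in lowest terms, then $[0,\beta)$ contains $\lfloor q\beta\rfloor$ or $\lceil q\beta\rceil$ consecutive points of each orbit, and this number determines the sequence up to a shift. The cases $\beta=0,1$ are trivial.
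\end{proof}

\subsection{Barabanov norms}\label{sse:bar}

The function $\hrho$ is continuous, and a reducible $2\times2$ pair has $\hrho(\bA)=\max_i\rho(A_i)$; see \cite{Jun09}. From the continuity of $\hrho$ and \eqref{eq:chi} we get:

\begin{lem}\label{lem:limit}
Let $\bA_k\to\bA$, where the matrices of $\bA$ are invertible, and let $\mu_k\to\mu$, where $\mu_k$ is maximizing for $\bA_k$. Then $\mu$ is maximizing for $\bA$.
\end{lem}

The next fact is due to Laskawiec \cite{Las25}. A short proof is included in Appendix~\ref{se:app}.

\begin{lem}\label{lem:neg}
If $\det A_1\le0$, then $A_0$ or some $A_0^nA_1$ with $n\ge0$ is a spectrum maximizing product.
\end{lem}

Now let $\bA$ be an irreducible pair of invertible matrices, scaled so that $\hrho(\bA)=1$. By Barabanov's theorem \cite{Bar88} there is a norm on $\R^2$ with
\begin{equation}\label{eq:bar}
 \|v\|=\max\{\|A_0v\|,\|A_1v\|\}\qquad\text{for all }v .
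\end{equation}
We use the same symbol for its operator norm, and write $|\cdot|$ for the Euclidean norm. Identify the projective line $\PP^1$ with $\R/\Z$, by letting $x$ be the line through $v_x=(\cos\pi x,\sin\pi x)^t$. The closed sets
\[
 I_i:=\{x\in\PP^1:\|A_iv_x\|=\|v_x\|\},\qquad i=0,1,
\]
cover $\PP^1$. On $\Omega\times\PP^1$ define
\[
 \tilde\sigma(\omega,x)=(\sigma\omega,A_{\omega_0}x),\qquad \Phi(\omega,x)=\log|A_{\omega_0}v_x|,\qquad \cC=\{(\omega,x):x\in I_{\omega_0}\}.
\]
A $\tilde\sigma$-invariant probability measure $m$ is called {\bf optimal} if $\int\Phi\dif m=\log\hrho(\bA)$. This notion is unchanged when $\bA$ is rescaled.

\begin{lem}\label{lem:lift}
In this setting the following hold.
\begin{itemize}
\item[(i)] If $\mu$ is maximizing and the cylinder of $w$ has positive measure, then $\|A_w\|=1$.
\item[(ii)] Every $\tilde\sigma$-invariant probability measure $m$ has $\int\Phi\dif m\le\log\hrho(\bA)$, with equality iff $m(\cC)=1$.
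\item[(iii)] The maximizing measures are the projections of the optimal measures to $\Omega$.
\end{itemize}
\end{lem}

\begin{proof}
(i). The integrand in \eqref{eq:chi} is non-positive, and its integral is at least $0$.

(ii). The function $\Phi$ is cohomologous to $\log(\|A_{\omega_0}v_x\|/\|v_x\|)$, which is non-positive and vanishes exactly on $\cC$.

(iii). If $m(\cC)=1$, then $\|A_{\omega_0\cdots\omega_{n-1}}\|=1$ almost surely for all $n$, so the projection is maximizing. Conversely, let $\mu$ be maximizing. By (i) and compactness, every $\omega\in\supp\mu$ has a point above it in the compact forward invariant set $\bigcap_{n\ge0}\tilde\sigma^{-n}\cC$. Lift $\mu$ to a probability measure on this set, and take a limit point of the Ces\`aro averages of its images.
\end{proof}

\section{The circle map of a Barabanov norm}\label{se:circle}

The goal of this section is Theorem~\ref{thm:coding}. It will follow from the next proposition, which says that the optimal move $x\mapsto A_ix$, $x\in I_i$, preserves the cyclic order on $\PP^1$. Kozyakin \cite{Koz05} used a circle map of this kind for a particular family of non-negative pairs.

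\begin{prop}\label{prop:circle}
Let $\bA$ be irreducible, with positive determinants, $\Delta(\bA)<0$ and $\hrho(\bA)=1$. Then there are real numbers $p<p'<p+1$ such that $I_1=[p,p']$ and $I_0=[p',p+1]$ modulo $1$. Moreover, the actions of $A_0,A_1$ on $\PP^1$ have increasing lifts $F_0,F_1:\R\to\R$ with
\begin{equation}\label{eq:order}
 F_1(p)<F_1(p')<F_0(p')<F_0(p+1)<F_1(p)+1 .
\end{equation}
\end{prop}

\subsection{Two lemmas}

Assume the hypotheses of Proposition~\ref{prop:circle}. Put $D=A_1A_0^{-1}$, $t=\tr D$ and $d=\det D>0$. Then $\Delta(\bA)=(\det A_0)^2\bigl((1+d)^2-t^2\bigr)$. Changing the sign of $A_1$ affects nothing, so we may assume that
\begin{equation}\label{eq:t}
 t>1+d .
\end{equation}
Thus $D$ has eigenvalues $\lambda_+>1>\lambda_->0$. Let $e_+,e_-$ be corresponding eigenvectors.

\begin{lem}\label{lem:arcs}
The sets $I_0$ and $I_1$ are closed arcs that meet only at their two endpoints.
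\end{lem}

\begin{proof}
Put $y=A_0v_x$. By \eqref{eq:bar}, $x\in I_1$ iff $\|Dy\|\ge\|y\|$, and $x\in I_0$ iff $\|Dy\|\le\|y\|$. Consider the directions $y=e_++\tau e_-$ with $\tau>0$. Write $N(\tau)=\|e_++\tau e_-\|$ and $\kappa=\lambda_-/\lambda_+$. Then
\[
 G(\tau):=\|y\|-\|Dy\|=N(\tau)-\lambda_+N(\kappa\tau)
\]
is negative for small $\tau$ and positive for large $\tau$.

Suppose that $G(\tau)\ge0$, and let $\ell$ be the affine function that agrees with $N$ at $\kappa\tau$ and at $\tau$. Its slope $s$ is positive, since $N(\tau)>N(\kappa\tau)$. For $\tau<\tau'\le\tau/\kappa$, convexity gives $N(\tau')\ge\ell(\tau')$ and $N(\kappa\tau')\le\ell(\kappa\tau')$. Hence
\[
 G(\tau')\ge\ell(\tau')-\lambda_+\ell(\kappa\tau')=G(\tau)+(1-\lambda_-)\,s\,(\tau'-\tau)>0 .
\]
By iteration, $G>0$ on $(\tau,\infty)$. So $G$ has exactly one zero, and it changes sign there. The same holds with $-e_-$ in place of $e_-$. Finally, $\|Dy\|\ne\|y\|$ at $y=e_\pm$.
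\end{proof}

For the second lemma we use the Cayley--Hamilton identity to express an optimal vector through two competitors, one of which must then do better. Two competing replacements are used in this way, for traces of words, in \cite[\S~3]{Gao25}, following J{\o}rgensen and Smith \cite{JS90}.

\begin{lem}\label{lem:merge}
The arcs $A_0I_0$ and $A_1I_1$ are disjoint.
\end{lem}

\begin{proof}
Otherwise there are unit vectors $u,u_0,u_1$ with $u=A_0u_0=A_1u_1$. The Cayley--Hamilton identity gives
\[
 t\,u=Du+d\,D^{-1}u=A_1u_0+d\,A_0u_1 .
\]
By \eqref{eq:bar}, both $A_1u_0$ and $A_0u_1$ have norm at most $1$. So $t\le1+d$, contrary to \eqref{eq:t}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
Lemma~\ref{lem:arcs} provides $p$ and $p'$. Both matrices preserve the orientation of $\PP^1$. Take any lift $F_1$. By Lemma~\ref{lem:merge}, the arc $A_0I_0$ has a lift contained in $(F_1(p'),F_1(p)+1)$, and this determines $F_0$.
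\end{proof}

\subsection{Proof of Theorem~\ref{thm:coding}}

\begin{lem}\label{lem:param}
In the setting of Proposition~\ref{prop:circle}, an optimal measure $m$ projects to $\mu_{\gamma,\beta}$, where
\[
 \gamma=\int\bigl(F_{\omega_0}(x)-x\bigr)\dif m,\qquad \beta=m\{\omega_0=1\}.
\]
\end{lem}

\begin{proof}
Let $\nu_i$ be the projection to $\PP^1$ of the restriction of $m$ to $\{\omega_0=i\}$, and let $\nu=\nu_0+\nu_1$. By Lemma~\ref{lem:lift}~(ii), $\nu_i$ is carried by $I_i$. By invariance, $\nu=(A_0)_*\nu_0+(A_1)_*\nu_1$.

Using quantile functions, choose a non-decreasing $h:\R\to\R$ with $h(z+1)=h(z)+1$ that sends Lebesgue measure on $(0,\beta)$ to $\nu_1$ on $[p,p']$, and Lebesgue measure on $(\beta,1)$ to $\nu_0$ on $[p',p+1]$. Put $i(z)=\mathbf 1_{[0,\beta)}(z\bmod1)$ and $h_1(z)=F_{i(z)}(h(z))$. By \eqref{eq:order}, $h_1$ is non-decreasing outside the discrete set $\Z\cup(\beta+\Z)$, and it commutes with integer translations. Both $h$ and $h_1$ send Lebesgue measure on $\R$ to the periodic lift of $\nu$. Their generalized inverses are therefore distribution functions of the same measure, and differ by a constant. So there is $\gamma\in\R$ with
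\[
 F_{i(z)}(h(z))=h(z+\gamma)\qquad\text{for almost every }z .
\]
Subtracting $h(z)$ and integrating over $[0,1]$ gives the stated formula for $\gamma$.

Let $m'$ be the distribution of $(c_{\gamma,\beta}(z),h(z)\bmod 1)$, with $z$ uniform in $\T$. It is $\tilde\sigma$-invariant, it is carried by $\cC$, and its projection to $\PP^1$ is $\nu$. By Lemma~\ref{lem:merge}, the pair $(\omega_0,x)$ can be recovered from $A_{\omega_0}x$ whenever $(\omega,x)\in\cC$. Hence, along orbits that stay in $\cC$, the word $\omega_0\cdots\omega_{n-1}$ is a fixed Borel function of the point $A_{\omega_0\cdots\omega_{n-1}}x$. This point has distribution $\nu$ under both $m$ and $m'$. So $m$ and $m'$ have the same projection to $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coding}]
(ii). After rescaling, Lemmas~\ref{lem:lift} and~\ref{lem:param} show that every maximizing measure is a rotation coding. The maximizing measures form a convex set. If one of them is aperiodic, then its average with any maximizing measure is not finitely supported, and so is ergodic by Lemma~\ref{lem:coding}~(ii). This forces uniqueness. If none is aperiodic, the same lemma forbids an average of three distinct periodic measures.

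(i). If some determinant is non-positive, then by Lemma~\ref{lem:neg} a periodic sequence of the form $0^\infty$, $1^\infty$, $(10^n)^\infty$ or $(01^n)^\infty$ carries a maximizing measure. Each of these measures is a rotation coding; in the last two cases $\gamma=1/(n+1)$.

Suppose that both determinants are positive. A singular matrix is a limit of matrices with determinant of either prescribed sign. Perturbing $A_0-A_1$ and $A_0+A_1$ separately, we can therefore approximate $\bA$ by pairs that satisfy the hypotheses of (ii). Now apply Lemma~\ref{lem:coding}~(i) and Lemma~\ref{lem:limit}.
\end{proof}

\section{Rapidly converging algebraic orbits}\label{se:mahler}

In this section we prove Proposition~\ref{prop:mahler}, which does not involve matrices. It belongs to Mahler's method in transcendence theory \cite{Nis96}, in which fast convergence is played against Liouville's inequality. Transcendence results of this type were applied to contracted rotations in \cite{LN18}. We do not try to reach a contradiction, which would require a zero estimate. We extract an invariant set instead.

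\begin{prop}\label{prop:mahler}
Let $\K\subset\R$ be a number field and let $P_*,P_1,P_2,\ldots\in\K^N$. Suppose that $P_{n+1}=\varphi_n(P_n)$, where the $\varphi_n$ belong to a finite set of polynomial maps over $\K$. Suppose also that there are $c,C>0$ and $Q>1$ such that:
\begin{itemize}
\item[(a)] $|P_n-P_*|\le C\exp(-cQ^n)$ for all $n$;
\item[(b)] for each $f\in\K[y_1,\ldots,y_N]$ there is $c_f>0$ such that, for all $n$, either $f(P_n)=0$ or $|f(P_n)|\ge c_f\exp(-CQ^n\deg f)$.
\end{itemize}
Let $V$ be a neighbourhood of $P_*$ in $\R^N$ and let $j_0\ge1$. Then there are $n$, $j\ge j_0$ and a semialgebraic set $S\subset V$ such that $P_n\in S$ and $\varphi_{n+j-1}\circ\cdots\circ\varphi_n(S)\subset S$.
\end{prop}

We need three standard facts, all found in \cite[Chapter~VIII]{ZS60}.

\begin{lem}\label{lem:algebra}
Let $\tilde R$ be an integrally closed, finitely generated domain over $\K$, of dimension $d$. Let $\fm$ be a maximal ideal, and let $(\hat O,\hat\fm)$ be the completed local ring at $\fm$.
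\begin{itemize}
\item[(i)] {\rm(Zariski)} $\hat O$ is a domain of dimension $d$.
\item[(ii)] {\rm(Hilbert--Samuel)} If $\fp\subset\hat O$ is a prime ideal, then $\dim_\K\hat O/(\fp+\hat\fm^l)=O(l^{\dim\hat O/\fp})$ as $l\to\infty$.
\item[(iii)] {\rm(Chevalley)} If a decreasing sequence of ideals of $\hat O$ has zero intersection, then its terms are eventually contained in $\hat\fm^2$.
\end{itemize}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:mahler}]
\emph{Step 1: a recurrent variety.} The shift $\cU\mapsto\cU+1$ acts continuously on the compact space of non-principal ultrafilters on $\N$. Fix a minimal non-empty closed invariant subset $M$. For $\cU\in M$, minimality implies:
\begin{equation}\label{eq:rec}
 \text{if }E\in\cU,\text{ then }E\in\cU+j\text{ for infinitely many }j\ge1 .
\end{equation}
Here $E\in\cU+j$ means that $\{n:n+j\in E\}\in\cU$. The ideal
\[
 I(\cU):=\{f\in\K[y]:\{n:f(P_n)=0\}\in\cU\}
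\]
is prime. Choose $\cU\in M$ for which $R=\K[y]/I(\cU)$ has the least possible dimension $d$. From now on, ``most $n$'' and limits in $n$ refer to $\cU$.

Let $\tilde R$ be the integral closure of $R$ in its field of fractions. It is a finite $R$-module, so $e\tilde R\subset R$ for some non-zero $e\in R$. Choose algebra generators of $\tilde R$ that include $y_1,\ldots,y_N$, and let $\tilde Z$ be the set of real points of the resulting affine variety. For most $n$, all of $I(\cU)$ vanishes at $P_n$ and $e(P_n)\ne0$. Then there is a unique point $\tilde P_n\in\tilde Z$ above $P_n$. By integrality these points are bounded, so they have a limit $\tilde P\in\tilde Z$, which lies above $P_*$.

The ideal $\fm\subset\tilde R$ of functions vanishing at $\tilde P$ is maximal, since it lies over a maximal ideal of $R$. The fibre over $P_*$ is finite. So, in the local ring at $\fm$, some power $\fm^k$ is contained in the ideal generated by the coordinates of $y-P_*$. Put $c'=c/k$. By (a), for every $g\in\fm$,
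\begin{equation}\label{eq:small}
 |g(\tilde P_n)|=O\bigl(\exp(-c'Q^n)\bigr)
\end{equation}
for all $n$ such that $\tilde P_n$ is defined and is close enough to $\tilde P$.

\emph{Step 2: a valuation.} For $g\in\tilde R$ set
\[
 \nu(g):=\lim_n\bigl(-Q^{-n}\log|g(\tilde P_n)|\bigr)\in[0,\infty].
\]
Then $\nu(gh)=\nu(g)+\nu(h)$ and $\nu(g+h)\ge\min\{\nu(g),\nu(h)\}$. Also $\nu=0$ outside $\fm$, while $\nu\ge c'$ on $\fm$ by \eqref{eq:small}. Hence $\nu$ extends to the local ring at $\fm$, and then by continuity to its completion $\hat O$. The extension has the same two properties, and $\nu\ge c'l$ on $\hat\fm^l$.

\begin{clm}
There is $T$ such that every $g\in\tilde R$ with $\nu(g)\ge T$ lies in $\fm^2$.
\end{clm}

\begin{proof}[Proof of Claim]
The set $\fp=\{\nu=\infty\}$ is a prime ideal of $\hat O$. Let $R_L\subset R$ be the image of the polynomials of degree at most $L$. Since $d$ of the coordinates are algebraically independent in $R$, we have $\dim_\K R_L\ge L^d/d!$. By (b), $\nu\le CL$ on $R_L\setminus\{0\}$. So $R_L$ injects into $\hat O/(\fp+\hat\fm^l)$ as soon as $c'l>CL$. Lemma~\ref{lem:algebra}~(ii) now gives $\dim\hat O/\fp\ge d$, and Lemma~\ref{lem:algebra}~(i) gives $\fp=0$. Apply Lemma~\ref{lem:algebra}~(iii) to the ideals $\{\nu\ge T\}$, $T\in\N$, and use $\hat\fm^2\cap\tilde R=\fm^2$.
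\end{proof}

\emph{Step 3: an attracting fixed point.} Choose $\eta>0$ so that $\tilde P$ is the only point of $\tilde Z$ above $P_*$ within distance $\eta$ of $\tilde P$. Let $E\in\cU$ be the set of $n$ for which $\tilde P_n$ is defined and $|\tilde P_n-\tilde P|\le\eta$. By \eqref{eq:rec} there is $j\ge j_0$ with $E\in\cU+j$ and $c'Q^j\ge T$. There are only finitely many compositions of length $j$. So, for most $n$, the map $\varphi_{n+j-1}\circ\cdots\circ\varphi_n$ equals one fixed map $\psi$.

Since $E\in\cU+j$, we have $I(\cU)\subset I(\cU+j)$. Equality holds by the minimality of $d$. In other words, $f\in I(\cU)$ iff $f\circ\psi\in I(\cU)$. Thus $\psi$ induces an injective endomorphism of $R$. It extends to $\tilde R$, and so defines a polynomial map $\tilde\psi:\tilde Z\to\tilde Z$ above $\psi$. By uniqueness of lifts, $\tilde\psi(\tilde P_n)=\tilde P_{n+j}$ for most $n$. In the limit, $\tilde\psi(\tilde P)$ lies above $P_*$ and within distance $\eta$ of $\tilde P$, so it equals $\tilde P$. In particular $\tilde P_{n+j}\to\tilde P$. Applying \eqref{eq:small} at the index $n+j$, and then the Claim, we find that
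\[
 \nu(g\circ\tilde\psi)\ge c'Q^j\ge T\quad\text{and hence}\quad g\circ\tilde\psi\in\fm^2\qquad\text{for all }g\in\fm .
\]

Let $g_1,\ldots,g_s$ generate $\fm$, and put $u=\max_i|g_i|$. Let $B$ be a small closed ball in $\tilde Z$ about $\tilde P$, on which $u$ vanishes only at $\tilde P$. Then $u\circ\tilde\psi\le C'u^2$ on $B$ for some constant $C'$. As $\ve\to0$, the semialgebraic neighbourhoods $\tilde S=B\cap\{u\le\ve\}$ shrink to $\tilde P$. So for small $\ve$ the set $\tilde S$ is mapped into itself by $\tilde\psi$, and its projection $S$ to $\R^N$ lies in $V$. The set $S$ is semialgebraic by the Tarski--Seidenberg theorem, and it contains $P_n$ for most $n$.
\end{proof}

\section{Proof of the main theorem}\label{se:main}

Both $\hrho(\bA)<1$ and $\hrho(\bA)>1$ can be confirmed by a finite search, using \eqref{eq:jsr}. The difficulty is the case where $\hrho(\bA)=1$ and no product has spectral radius $1$. We show that this case also has a finite witness.

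\subsection{Certificates}

For an $r$-tuple $X=(X_1,\ldots,X_r)$ of $2\times2$ matrices, let $\pi(X)\in\R^N$, with $N=r+r^2+r^3$, list the traces of all products of one, two or three of the $X_i$. We take $\tr X_1$ as the first coordinate. The trace of any product of the $X_i$ is a polynomial in $\pi(X)$ with rational coefficients \cite{Pro76}.

A {\bf signed substitution} is a map $\theta$ on $r$-tuples such that each entry of $\theta(X)$ is a prescribed non-empty product of entries of $X$, times a prescribed sign. For each $\theta$ there is thus a polynomial map $\varphi$ over $\mathbb Q$ with $\pi\circ\theta=\varphi\circ\pi$.

\begin{defn}\label{defn:cert}
A {\bf certificate} for $\bA$ consists of:
\begin{itemize}
\item a tuple $X=(\pm A_{w_1},\ldots,\pm A_{w_r})$, where the $w_i$ are non-empty words;
\item a signed substitution $\theta$ all of whose products have length at least two, with a polynomial map $\varphi$ over $\mathbb Q$ such that $\pi\circ\theta=\varphi\circ\pi$;
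\item a semialgebraic set $S\subset\{y\in\R^N:y_1\ge1/2\}$ with $\pi(X)\in S$ and $\varphi(S)\subset S$.
\end{itemize}
\end{defn}

If a certificate exists, the first entry of $\theta^k(X)$ is, up to sign, a product of length at least $2^k$, and its trace is at least $1/2$. Hence $\hrho(\bA)\ge1$. We need the following partial converse.

\begin{prop}\label{prop:cert}
Let $\bA$ have real algebraic entries and $\hrho(\bA)=1$. Suppose that $\bA$ has no spectrum maximizing product, and that a rotation coding $\mu_{\gamma,\beta}$ is maximizing. Then $\bA$ has a certificate.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:cert}}

Since there is no spectrum maximizing product, $\bA$ is irreducible and $\mu_{\gamma,\beta}$ is aperiodic. The determinants are positive by Lemma~\ref{lem:neg}. Also $\delta:=\max_i\det A_i<1$, because $\det A_i\le\rho(A_i)^2<1$. Fix a norm satisfying \eqref{eq:bar}. Write $c(z)=c_{\gamma,\beta}(z)$, and call the factors of these sequences {\bf admissible}. By Lemma~\ref{lem:coding}~(iii) and Lemma~\ref{lem:lift}~(i),
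\begin{equation}\label{eq:one}
 \|A_w\|=1\qquad\text{for every admissible word }w .
\end{equation}

Let $\K\subset\R$ be the number field generated by the entries. There is an integer $H$ such that the entries of $H^{|w|}A_w$ are algebraic integers, and all their conjugates have size $e^{O(|w|)}$. Taking field norms gives Liouville's inequality in the following form.

\begin{itemize}
\item[(L)] There is $C_0$ with this property. For each polynomial $f$ over $\K$ there is $c_f>0$ such that any non-zero value of $f$ at entries or traces of products $A_w$ with $|w|\le L$ has modulus at least $c_f\exp(-C_0L\deg f)$.
\end{itemize}

\begin{lem}\label{lem:bad}
There is $\kappa\in(0,1)$ such that $\dist(q\gamma,\Z)\ge\kappa/q$ for all $q\ge1$.
\end{lem}

\begin{proof}
Suppose that $|w|=q$ and that $w^{k+1}$ is admissible. By \eqref{eq:one} there is a vector $u_0$ such that $u_j=A_w^ju_0$ is a unit vector for $0\le j\le k+1$. Then
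\[
 |\det(u_k,u_{k+1})|=(\det A_w)^k\,|\det(u_0,u_1)|=O(\delta^{kq}).
\]
It follows that $u_{k+1}=\pm u_k+O(\delta^{kq})$, and so $\det(A_w\mp I)=O(\delta^{kq})$. This determinant is non-zero, as $\rho(A_w)<1$. By (L), $k$ is less than a constant $k_0$ that does not depend on $w$.

Thus no sequence $c(z)$ begins with the $(k_0+1)$-th power of a word of length $q$. So for every $z$ there is $0\le i<q$ such that $0$ or $\beta$ lies on the closed arc swept out from $z+i\gamma$ by $k_0$ steps of size $\dist(q\gamma,\Z)$, in the direction of $q\gamma$. The set of such $z$ has measure at most $2qk_0\dist(q\gamma,\Z)$, so this number is at least $1$.
\end{proof}

For a half-open arc $J\subset\T$ and $z\in J$, let $\tau(z)\ge1$ be the first return time of $z$ to $J$ under the rotation. The prefix of $c(z)$ of length $\tau(z)$ is called a {\bf return word} of $J$.

\begin{lem}\label{lem:return}
There are constants $K,r$ and half-open arcs $J_0\supset J_1\supset\cdots$, with $J_n$ of length $5^{-n}$, such that for $n\ge1$:
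\begin{itemize}
\item[(i)] all sequences $c(z)$, $z\in J_n$, have the same prefix $w_n$ of length $L_n=\lfloor\kappa5^{n-1}\rfloor$;
\item[(ii)] $J_n$ has at most $r$ return words, and their lengths lie in $[\kappa5^n,K5^n]$.
\end{itemize}
\end{lem}

\begin{proof}
(i). Start with $J_0=[0,1)$. By Lemma~\ref{lem:bad}, the points $-k\gamma$ with $0\le k<L_n$ are more than $5^{1-n}$ apart. So $J_{n-1}$ contains at most one of them, and likewise at most one of the points $\beta-k\gamma$. Divide $J_{n-1}$ into five equal half-open arcs, and let $J_n$ be one that contains none of these points.

(ii). The lower bound follows from Lemma~\ref{lem:bad}. By the same lemma, consecutive continued fraction denominators of $\gamma$ have bounded ratio, so one of them, $q$, lies in $[3\cdot5^n,K5^n]$ for a suitable constant $K$. Any $q$ consecutive points of an orbit meet every arc of length $3/q$. This gives the upper bound.

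The return word can change only at a point $a-k\gamma$, where $0\le k\le K5^n$ and $a$ is $0$, $\beta$ or an endpoint of $J_n$. For each $a$, at most $K/\kappa+1$ of these points lie in $J_n$. This bounds the number of return words.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cert}]
List the return words of $J_n$ as $U_{n,1},\ldots,U_{n,r}$, with repetitions if necessary. Each of them begins with $w_n$. So, with $G=A_{w_n}$, we can write $A_{U_{n,i}}=H_iG$, where $\|H_i\|\le1$. The word $U_{n,i}w_n$ is admissible, and \eqref{eq:one} gives
\[
 \|G\|=\|GH_iG\|=1 .
\]
Put $\eta_n=\delta^{L_n}$. Since $\det G\le\eta_n$, there is a matrix $G_0$ of rank one with $G-G_0=O(\eta_n)$. From $G_0H_iG_0=\tr(H_iG_0)\,G_0$ we obtain $|\tr(H_iG_0)|=1+O(\eta_n)$.

Discard finitely many $n$, so that these traces are non-zero. Let $\ve_{n,i}$ be the sign of $\tr(H_iG_0)$, and define
\[
 X_n=(\ve_{n,1}A_{U_{n,1}},\ldots,\ve_{n,r}A_{U_{n,r}}),\qquad P_n=\pi(X_n),\qquad P_*=(1,\ldots,1).
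\]
The trace of a product of the matrices $H_iG_0$ is the product of their traces. Hence $P_n=P_*+O(\eta_n)$. This is hypothesis (a) of Proposition~\ref{prop:mahler} with $Q=5$. Hypothesis (b) follows from (L) and Lemma~\ref{lem:return}~(ii).

Since $J_{n+1}\subset J_n$, each return word of $J_{n+1}$ is a concatenation of return words of $J_n$, and it uses at most $5K/\kappa$ of them. So $X_{n+1}=\theta_n(X_n)$, where the $\theta_n$ range over a finite set of signed substitutions. Fix a polynomial map for each member of this set. Then $P_{n+1}=\varphi_n(P_n)$, as Proposition~\ref{prop:mahler} requires.

Apply that proposition with $V=\{y_1>1/2\}$ and with $j_0$ such that $\kappa5^{j_0}>K$. We obtain $n$, $j$ and $S$. Each return word of $J_{n+j}$ is longer than every return word of $J_n$, so all products in $\theta_{n+j-1}\circ\cdots\circ\theta_n$ have length at least two. This substitution, the map $\varphi_{n+j-1}\circ\cdots\circ\varphi_n$, the tuple $X_n$ and the set $S$ form a certificate.
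\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the following three searches in parallel.
\begin{itemize}
\item[(1)] Look for $n$ such that every product of length $n$ has $\ell^1$ operator norm less than $1$. If one is found, answer that $\bA$ is stable.
\item[(2)] Look for a non-empty word $w$ with $\rho(A_w)\ge1$. If one is found, answer that $\bA$ is not stable.
\item[(3)] Look for a certificate. If one is found, answer that $\bA$ is not stable.
\end{itemize}
For (3), enumerate the triples $(X,\theta,\varphi)$ together with the Boolean combinations of polynomial inequalities of given degrees, whose coefficients are left as real unknowns. For each such choice, the existence of coefficients that define a suitable set $S$ is a first-order sentence over the real algebraic numbers. It can be decided by Tarski's theorem \cite{Tar51}. So all three searches are effective, and each answer is correct.

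It remains to check that one of them stops. If $\hrho(\bA)<1$, then (1) stops. If $\hrho(\bA)>1$, then (2) stops by \eqref{eq:jsr}. It also stops if $\hrho(\bA)=1$ and a spectrum maximizing product exists. In the remaining case, Theorem~\ref{thm:coding}~(i) and Proposition~\ref{prop:cert} show that (3) stops.
\end{proof}

\section{Further discussions}\label{se:FD}

We first show that the family of measures in Theorem~\ref{thm:coding} cannot be reduced, even for pairs close to a single rotation.

\begin{prop}\label{prop:all}
Let $\gamma\in(0,1)$ be irrational and let $0<\beta<1$.
\begin{itemize}
\item[(i)] There is a pair with non-real eigenvalues and $\Delta<0$ whose unique maximizing measure is $\mu_{\gamma,\beta}$.
\item[(ii)] There is a pair with non-real eigenvalues and with $A_0-A_1$ of rank one for which $\mu_{\gamma,\beta}$ is maximizing.
\end{itemize}
\end{prop}

\begin{proof}
Let $R_\alpha$ be the rotation of $\R^2$ by the angle $\pi\alpha$. For $|a|<1$, $\tau\in[0,1]$ and small $\ve>0$ put
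\[
 E=\begin{pmatrix}a+1&-\tau\sqrt{1-a^2}\\ \tau\sqrt{1-a^2}&a-1\end{pmatrix},\qquad
 A_0=R_\alpha e^{-\ve E},\qquad A_1=R_\alpha e^{\ve E}.
\]
We have $\det E=-(1-\tau^2)(1-a^2)$, $A_1-A_0=2R_\alpha\sinh(\ve E)$ and $A_1+A_0=2R_\alpha\cosh(\ve E)$. So $\Delta(\bA)<0$ when $\tau<1$, and $A_1-A_0$ has rank one when $\tau=1$. If $\alpha$ is near $\gamma$ and $\ve$ is small, both matrices have non-real eigenvalues, and the pair is irreducible. Uniformly in the parameters,
\begin{equation}\label{eq:gain}
 \Phi(\omega,x)=\ve\Psi(\omega,x)+O(\ve^2),\qquad \Psi(\omega,x):=(2\omega_0-1)(\cos2\pi x+a).
\end{equation}

There are lifts $F_0,F_1$ and a constant $K$ with $|F_i(x)-x-\alpha|\le K\ve$. For $\tau<1$ and small $\ve$ these lifts satisfy \eqref{eq:order}. Indeed, \eqref{eq:order} requires $F_0-F_1$ to be positive at $p'$ and negative at $p$, which rules out adding a non-zero integer to $F_0$.

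Let $b(a)$ be the Lebesgue measure of $\{x:\cos2\pi x+a>0\}$. Choose $a_-<a_+$ in $(-1,1)$ with $b(a_-)<\beta<b(a_+)$. We let $(\alpha,a)$ range over
\[
 \Pi=[\gamma-2K\ve,\gamma+2K\ve]\times[a_-,a_+].
\]

\begin{clm}
If $\ve$ is small enough, then for all $\tau\in[0,1]$, every optimal measure $m$ satisfies $m\{\omega_0=1\}<\beta$ on the side $a=a_-$ of $\Pi$, and $m\{\omega_0=1\}>\beta$ on the side $a=a_+$.
\end{clm}

\begin{proof}[Proof of Claim]
Fix $a\in\{a_-,a_+\}$. Consider parameters with $\ve_k\to0$, and optimal measures $m_k$ that converge to a measure $m$. Choosing each letter so that $\Psi\ge0$, and averaging along the resulting orbit, we also get invariant measures $m_k'$ carried by $\{\Psi\ge0\}$. Any limit of the $m_k$ or of the $m_k'$ projects to a measure on $\PP^1$ that is invariant under $x\mapsto x+\gamma$, hence to Lebesgue measure. By Lemma~\ref{lem:lift}~(ii) and \eqref{eq:gain},
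\[
 \int\Psi\dif m\ge\lim_k\int\Psi\dif m_k'=\int_0^1|\cos2\pi x+a|\dif x .
\]
So, $m$-almost surely, $\omega_0=1$ iff $\cos2\pi x+a>0$. Thus $m_k\{\omega_0=1\}\to b(a)$.
\end{proof}

Fix such an $\ve$, and let $\tau<1$. For $\xi\in\Pi$ let $\mathcal O(\xi)$ be the set of optimal measures. It is non-empty and convex, and it has closed graph because $\hrho$ is continuous. For any probability measure $m$ on $\Omega\times\PP^1$ put
\[
 e(\xi,m)=\Bigl(\gamma-\int(F_{\omega_0}(x)-x)\dif m,\ \ \beta-m\{\omega_0=1\}\Bigr).
\]
Let $\mathrm{pr}$ be the nearest point projection of $\R^2$ onto $\Pi$. By the Kakutani--Fan--Glicksberg theorem \cite{Gli52}, the set-valued map
\[
 (\xi,m)\mapsto\{\mathrm{pr}(\xi+e(\xi,m))\}\times\mathcal O(\xi)
\]
has a fixed point $(\xi,m)$. On each side of $\Pi$, the normal component of $e$ points strictly inwards for optimal measures. This follows from the bound on the lifts for two of the sides, and from the Claim for the other two. So $\xi$ is an interior point and $e(\xi,m)=0$.

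By Lemma~\ref{lem:param}, $m$ projects to $\mu_{\gamma,\beta}$. Theorem~\ref{thm:coding}~(ii) gives uniqueness, which proves (i). For (ii), let $\tau\to1$ along a sequence for which $\xi$ converges, and apply Lemma~\ref{lem:limit}.
\end{proof}

\begin{rmk}
The three searches in \S~\ref{se:main} can be run on any algebraic pair, and they never give a wrong answer. We have not proved that they always stop when $\Delta(\bA)>0$. There the proof of Lemma~\ref{lem:merge} breaks down, and maximizing words can be more complicated; see \cite{BL24}. Our argument gives no bound on the running time, and it does not decide whether $\hrho(\bA)\le1$.
\end{rmk}

\appendix

\section{Proof of Lemma~\ref{lem:neg}}\label{se:app}

We may assume that $\hrho(\bA)=1$, since the case $\hrho(\bA)=0$ is trivial. Put $M_n=A_0^nA_1$, and suppose that $\rho(A_0)<1$ and $\rho(M_n)<1$ for all $n\ge0$. The $M_n$ decay exponentially. So these inequalities persist when $\bA$ is multiplied by a number slightly larger than $1$. After doing so we have $\hrho(\bA)>1$, and we reach a contradiction by showing that $\hrho(\bA)\le1$. Every product has the form $M_{n_k}\cdots M_{n_1}A_0^{n_0}$, so it suffices to show that the products of the $M_n$ are bounded.

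If $\det A_1=0$, then $M_nM_{n'}=\tr(M_{n'})M_n$ and $|\tr M_{n'}|=\rho(M_{n'})<1$, and we are done.

Let $\det A_1<0$. There is a non-zero symmetric matrix $J$ such that $JA_0$ and $JA_1$ are symmetric, since this imposes two linear conditions on three unknowns. There are three cases.
\begin{itemize}
\item If $\det J=0$, then $\ker J$ is a common invariant line, so $\hrho(\bA)=\max_i\rho(A_i)<1$.
\item If $\det J>0$, then $J$ or $-J$ is an inner product for which $A_0$ and $A_1$ are self-adjoint. Again $\hrho(\bA)=\max_i\rho(A_i)<1$.
\item If $\det J<0$, then $JA_1$ or $-JA_1$ is an inner product. The matrix $JA_1M_n=JA_1A_0^nA_1$ is symmetric, so $M_n$ is self-adjoint for this inner product, and its norm is $\rho(M_n)<1$.
\end{itemize}
Each case gives the required contradiction. \qed

\end{document}
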